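\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\des}{{\rm des}}
\newcommand{\pP}{{\mathcal P}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}
\title[Descent polynomials of separable permutations]
{Real-rootedness of the descent polynomials of separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The polynomial which counts the separable permutations of size $n$ by
descents is shown to have simple negative roots and to strictly interlace
the corresponding polynomial for size $n+1$. This proves and strengthens
a conjecture of Fu, Lin and Zeng. The result extends to tuples of
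separable permutations, and the method also yields real-rootedness for
the indecomposable ones.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Eulerian polynomials, which count permutations by descents, have only
real roots. A recurring problem in enumerative combinatorics is to decide
which natural families of permutations inherit this property, or at least
one of its consequences, such as log-concavity, unimodality and (for
symmetric polynomials) $\gamma$-positivity \cite{Ath18, Bra15}. The
problem tends to be delicate for families defined by pattern avoidance.
Inserting a new largest entry may create a forbidden pattern, and so the
recurrence behind the classical proof is lost.

The separable permutations form one of the best known families of this
kind. They are the permutations which can be built from a single entry by
direct and skew sums or, equivalently, those which avoid the patterns
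$2413$ and $3142$ \cite{BBL98}. They are counted by the large Schr\"oder
numbers \cite{We95}. Fu, Lin and Zeng \cite{FLZ18} studied the polynomial
\[ S_n(x) \ = \ \sum_{\pi} x^{\des(\pi)} , \]
where $\pi$ ranges over the separable permutations of $\{1,2,\dots,n\}$.
They proved that $S_n(x)$ is $\gamma$-positive, hence unimodal, and
conjectured \cite[Conjecture~5.2]{FLZ18} that it has only real roots. The
following theorem confirms their conjecture and also describes how the
roots move as $n$ grows.

\begin{theorem} \label{thm:main}
For every positive integer $n$, all roots of $S_n(x)$ are real, negative
and simple. Moreover, $S_n(x)$ strictly interlaces $S_{n+1}(x)$.
\end{theorem}

The conjecture of \cite{FLZ18} has a second, independent part, about the
descent polynomials of derangements, which was proved recently by
Alexandersson \cite{Al26}. To the best of our knowledge, the part about
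separable permutations has remained open until now.

The proof has features in common with the one given by Athanasiadis \cite{Ath21} for
the real-rootedness of the $h$-polynomial $h(x)$ of the barycentric
subdivision of a shellable cubical complex of dimension $n$. Let $\theta
= x \, d/dx$, so that
\[ a(\theta) \sum_{k} c_k x^k \ = \ \sum_k a(k) \, c_k x^k \]
for every polynomial $a(y)$. The first step in \cite{Ath21} is to write
$h(x)/(1-x)^{n+1}$, up to its constant term, as the image of the
geometric series under such an operator $a(\theta)$. The second is to
expand $a(y)$ in terms of products of linear factors, each product
differing from the next in just one factor. These products correspond to
polynomials in $x$ which interlace, and the coefficients of the expansion
are the entries of the cubical $h$-vector. Thus, real-rootedness follows
from the signs of these coefficients.

Both steps have analogues for separable permutations. The
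$\gamma$-polynomial of $S_n(x)$ turns out to be, after rescaling, the
image of $\sum_k \binom{n}{2k+1} x^k$ under an operator $q(\theta)$ for
an explicit polynomial $q(y)$ (Theorem~\ref{thm:gamma}). This is not
visible from Lagrange inversion alone: it relies on a cancellation
between the two branches of a square root. The polynomials $q(y)$ satisfy
a three-term recurrence, which forces consecutive ones to interlace
(Proposition~\ref{prop:q}). That fact plays the role of the nonnegativity
of the cubical $h$-vector. It fixes the signs in an expansion into
products of linear factors, from which the interlacing of the
$\gamma$-polynomials can be read off (Proposition~\ref{prop:transfer}).
The real-rootedness of each single polynomial also rests on a classical
theorem of Laguerre on multiplier sequences; earlier combinatorial uses
of such sequences include \cite{Bra06, GLXYZ21}.

The argument applies with no extra effort to $r$-tuples of separable
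permutations and will be presented in that generality; see
Corollary~\ref{cor:main}. The case $r=2$ is needed to treat the
indecomposable separable permutations in Corollary~\ref{cor:indec}.

\section{Separable permutations and interlacing polynomials}
\label{sec:pre}

This section fixes notation and collects the known facts which will be
used. Short proofs are included for the convenience of the reader. We
write $[z^n] F$ for the coefficient of $z^n$ in a formal power series
$F$. For integers $m \ge 0$ and $i$, we set $\binom{m}{i} = 0$ unless
$0 \le i \le m$.

\subsection{Separable permutations}
\label{sec:sep}

A \emph{descent} of a permutation $\pi$ is an index $i$ with $\pi(i) >
\pi(i+1)$, and $\des(\pi)$ is the number of descents. Let $\pi$ and
$\sigma$ be permutations of positive sizes $p$ and $q$. Their
\emph{direct sum} $\pi \oplus \sigma$ is obtained by adding $p$ to all
entries of $\sigma$ and writing the result after $\pi$. Their \emph{skew
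sum} $\pi \ominus \sigma$ is obtained by adding $q$ to all entries of
$\pi$ and writing $\sigma$ after the result. The number of descents is
additive under $\oplus$, while $\ominus$ creates exactly one new descent.

Let $U = \sum_{n \ge 1} S_n(x) z^n$. Define $I = \sum_{n \ge 1} I_n(x)
z^n$ and $J = \sum_{n \ge 1} J_n(x) z^n$ in the same way for the
separable permutations which are not direct sums and for those which are
not skew sums, respectively. Decomposing a permutation into
indecomposable summands gives $U = I/(1-I) = J/(1-xJ)$, that is,
\begin{equation} \label{eq:IJ}
I \ = \ \frac{U}{1+U}, \qquad J \ = \ \frac{U}{1+xU} .
\end{equation}
A separable permutation of size at least two is a direct sum or a skew
sum, and a comparison of its first and last entries shows that it cannot
be both. Hence $I + J = U + z$. Combined with (\ref{eq:IJ}), this gives
the known functional equation (see \cite{FLZ18})
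\begin{equation} \label{eq:fe}
U \ = \ z \, \varphi(U), \qquad \text{where} \quad
\varphi(u) \ = \ \frac{(1+u)(1+xu)}{1-xu^2} .
\end{equation}
By Lagrange inversion \cite[Section~5.4]{StaEC2},
\begin{equation} \label{eq:lagrange}
[z^n] \, H(U) \ = \ \frac{1}{n} \, [u^{n-1}] \, H'(u) \varphi(u)^n
\end{equation}
for every $n \ge 1$ and every formal power series $H(u)$.

For $1 \le r \le n$ we set $S_{n,r}(x) = [z^n] \, U^r$. This polynomial
counts $r$-tuples of nonempty separable permutations of total size $n$ by
their total number of descents. In particular, $S_{n,1}(x) = S_n(x)$.

\subsection{Interlacing polynomials}
\label{sec:inter}

General references for this material are \cite{Bra15, Fi06}. We denote by
$\pP$ the set of real polynomials with positive leading coefficient, all
of whose roots are real and negative; positive constants belong to $\pP$.
Suppose that $f, g \in \pP$ have roots $\alpha_1 \ge \alpha_2 \ge \cdots$
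and $\beta_1 \ge \beta_2 \ge \cdots$, respectively. We say that $f$
\emph{interlaces} $g$, and write $f \preceq g$, if $\deg g - \deg f \in
\{0,1\}$ and
\[ \beta_1 \ge \alpha_1 \ge \beta_2 \ge \alpha_2 \ge \cdots . \]
If, in addition, $f$ and $g$ have no common root, we say that $f$
\emph{strictly interlaces} $g$ and write $f \prec g$. In that case all
the inequalities are strict, so both polynomials have simple roots.

By a \emph{Pick function} we will mean a rational function of the form
\[ \lambda x + \mu - \sum_i \frac{c_i}{x - \alpha_i} , \qquad
   \lambda, c_i \ge 0, \quad \mu, \alpha_i \in \RR . \]
Pick functions form a convex cone which contains all real constants.

\begin{lemma} \label{lem:pick}
Let $f \in \pP$ and let $g$ be a polynomial with nonnegative coefficients
and positive constant term.
\begin{itemize}
\item[{\rm (a)}]
$g/f$ is a Pick function if and only if $g \in \pP$ and $f \preceq g$.

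\item[{\rm (b)}]
$-g/f$ is a Pick function if and only if $g \in \pP$ and $g \preceq f$.

\item[{\rm (c)}]
If $g \preceq f$ and no root of $f$ exceeds $c \in \RR$, then $(x-c)g/f$
is a Pick function.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b), cancel the common factors of $f$ and $g$; this does not
affect interlacing. If the remaining roots interlace, then the signs of
the residues are as claimed. Conversely, a Pick function has a zero
between any two consecutive poles. Since $g/f$ is positive for large $x$,
its behavior on the unbounded intervals locates the remaining roots of
$g$ as required. For (c), we have $g/f = \lambda + \sum_i c_i/(x -
\alpha_i)$ with $\lambda, c_i \ge 0$ by (b), and hence
\[ \frac{(x-c)g}{f} \ = \ \lambda (x-c) + \sum_i c_i -
   \sum_i \frac{c_i (c - \alpha_i)}{x - \alpha_i} . \qedhere \]
\end{proof}

The next statement is a form of Laguerre's theorem \cite{CC04}.

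\begin{lemma} \label{lem:laguerre}
Suppose that $f \in \pP$ has simple roots.
\begin{itemize}
\item[{\rm (a)}]
$f \prec (\theta + a) f$ for every $a > 0$.

\item[{\rm (b)}]
$(b - \theta) f \prec f$ for every $b > 0$ with $b \ge \deg f$.

\item[{\rm (c)}]
For every $u \in \pP$, the polynomial $u(\theta) f$ belongs to $\pP$, has
simple roots and has the same degree as $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_d$ be the roots of $f$. Then $\theta f / f = d
+ \sum_i \alpha_i / (x - \alpha_i)$ is a Pick function with a pole at
every root of $f$. Since $(\theta+a)f$ and $(b-\theta)f$ have nonnegative
coefficients and positive constant terms, (a) and (b) follow from
Lemma~\ref{lem:pick}. Part (c) follows by applying (a) to the linear
factors of $u$, one at a time.
\end{proof}

For a polynomial $f$ of degree at most $m/2$ we set
\[ \Gamma_m(f) \ = \ (1+x)^m f \left( \frac{4x}{(1+x)^2} \right) . \]
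Thus, $\Gamma_m(f)$ is symmetric, with center of symmetry $m/2$, and its
$\gamma$-polynomial \cite{Ath18} is $f(4x)$.

\begin{lemma} \label{lem:gamma}
Let $f, g \in \pP$ have degrees $\lfloor m/2 \rfloor$ and $\lfloor
(m+1)/2 \rfloor$, respectively. If $f \prec g$, then $\Gamma_m(f) \prec
\Gamma_{m+1}(g)$.
\end{lemma}

\begin{proof}
The function $4x/(1+x)^2$ is invariant under $x \mapsto 1/x$ and
restricts to an increasing bijection from $(-1,0)$ onto $(-\infty,0)$.
Hence, the $m$ roots of $\Gamma_m(f)$ are the preimages in $(-1,0)$ of
the roots of $f$, their reciprocals and, if $m$ is odd, the number $-1$.
The roots of $\Gamma_{m+1}(g)$ are described in the same way. The roots
of the two polynomials therefore alternate in $(-1,0)$, the largest one
belonging to $\Gamma_{m+1}(g)$. The smallest one in that interval, if
there is any, belongs to the polynomial of even degree, and $-1$ is a
root of the other polynomial. Taking reciprocals completes the
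alternation.
\end{proof}

\section{The $\gamma$-polynomials and their roots}
\label{sec:main}

This section expresses the $\gamma$-polynomial of $S_{n,r}(x)$ in terms
of two simpler families of polynomials and derives Theorem~\ref{thm:main}
from that expression. Throughout, $r$ is a positive integer.

\begin{definition} \label{def:q}
Let $\ell = \lfloor r/2 \rfloor$. We set $q_{0,r}(y) = 1$ and, for $m \ge
1$ and $n \ge r$,
\begin{eqnarray*}
q_{m,r}(y) & = & \frac{1}{2^{m-1}} \sum_{j \ge \ell} \binom{m}{2j+1-r}
\prod_{i=\ell+1}^{j} \left( 1 + \frac{y}{i} \right) , \\
e_{n,r}(x) & = & \sum_{k \ge 0} \binom{n}{2k+r} \binom{k+\ell}{\ell} x^k .
\end{eqnarray*}
We define $g_{n,r}(x) = q_{n-r,r}(\theta) \, e_{n,r}(x)$.
\end{definition}

Both $e_{n,r}(x)$ and $g_{n,r}(x)$ have degree $\lfloor (n-r)/2 \rfloor$.
The connection with separable permutations, illustrated for $r=1$ in
Table~\ref{tab:q}, is as follows.

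\begin{theorem} \label{thm:gamma}
For $1 \le r \le n$,
\[ S_{n,r}(x) \ = \ \frac{r}{n} \, \Gamma_{n-r} (g_{n,r}) . \]
\end{theorem}

\begin{table}[hptb]
{\scriptsize
\begin{center}
\begin{tabular}{| l || l | l | l |} \hline
& $q_{n-1,1}(y)$ & $g_{n,1}(4x)/n$ & $S_n(x)$ \\ \hline \hline
$n=2$ & $1$ & $1$ & $1+x$ \\ \hline
$n=3$ & $(2+y)/2$ & $1+2x$ & $1+4x+x^2$ \\ \hline
$n=4$ & $(4+3y)/4$ & $1+7x$ & $1+10x+10x^2+x^3$ \\ \hline
$n=5$ & $(16+15y+y^2)/16$ & $1+16x+10x^2$ &
        $1+20x+48x^2+20x^3+x^4$ \\ \hline
$n=6$ & $(32+35y+5y^2)/32$ & $1+30x+61x^2$ &
        $1+35x+161x^2+161x^3+35x^4+x^5$ \\ \hline
\end{tabular}
\end{center}}
\medskip
\caption{The polynomials $q_{n-1,1}(y)$, the $\gamma$-polynomials and the
descent polynomials for $2 \le n \le 6$.}
\label{tab:q}
\end{table}

Before proving the theorem, we establish the properties of $q_{m,r}(y)$
on which the rest of the paper depends.

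\begin{proposition} \label{prop:q}
Let $\ell = \lfloor r/2 \rfloor$ and abbreviate $q_{m,r}(y)$ as $q_m$.
\begin{itemize}
\item[{\rm (a)}]
The polynomial $q_m$ has nonnegative coefficients and constant term $1$,
and it is positive for $y > -\ell-1$.

\item[{\rm (b)}]
We have $q_1 = 1$. Moreover, $q_2 = 1$ if $r$ is even, $q_2 = 1 +
y/(r+1)$ if $r$ is odd, and
\[ 2(m+r) \, q_{m+1} \ = \ (3m+2r-1) \, q_m \, + \, (y+1-m) \, q_{m-1} \]
for $m \ge 2$.

\item[{\rm (c)}]
We have $q_m \in \pP$ and $q_m \preceq q_{m+1}$ for every $m \ge 0$.

\item[{\rm (d)}]
For $m \ge 2$,
\[ 2q_m - q_{m-1} \ = \ \begin{cases}
   q_{m-1,r+1}(y), & \text{if $r$ is even,} \\
   \left( 1 + \frac{2y}{r+1} \right) q_{m-1,r+1}(y),
   & \text{if $r$ is odd.} \end{cases} \]

\item[{\rm (e)}]
For all integers $0 \le k < m$,
\[ [w^k] \, \frac{(1+w)^{2k+r}}{(1-w)^{m+r}} \ = \
   4^k \binom{k+\ell}{\ell} q_{m,r}(k) . \]
\end{itemize}
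\end{proposition}

\begin{proof}
As $j$ ranges over the integers $j \ge \ell$, the number $2j+1-r$ ranges
over all nonnegative integers of one parity. Thus, the binomial
coefficients in the definition of $q_m$ sum to $2^{m-1}$, and part (a)
follows. For the remaining parts we set $B_j(y) = \binom{y+j}{j}$ and
note that, for $m \ge 1$,
\begin{equation} \label{eq:Bq}
B_\ell(y) \, q_m \ = \ \frac{1}{2^{m-1}} \sum_{j \ge 0}
\binom{m}{2j+1-r} B_j(y) .
\end{equation}

The values of $q_1$ and $q_2$ in part (b) come directly from the
definition. To prove the recurrence, multiply it by $2^{m-1} B_\ell(y)$,
substitute (\ref{eq:Bq}) and use the identity
\[ (y+1-m) B_j(y) \ = \ (j+1) B_{j+1}(y) - (j+m) B_j(y) . \]
Comparing the coefficients of $B_j(y)$ and setting $i = 2j+1-r$, we see
that it suffices to verify that
\begin{eqnarray*}
(m+r) \binom{m+1}{i} & = & (3m+2r-1) \binom{m}{i} - 2m \binom{m-1}{i} \\
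& & + \ (i+r-1) \left( \binom{m-1}{i-2} - \binom{m-1}{i} \right)
\end{eqnarray*}
for all integers $i$. The difference in the last parentheses is the
coefficient of $u^i$ in $(u-1)(1+u)^m$. After multiplying by $u^i$,
summing over $i$ and dividing by $(1+u)^{m-1}$, the desired equality
becomes
\begin{eqnarray*}
(m+r)(1+u)^2 & = & (3m+2r-1)(1+u) - 2m \\
& & + \ u(1+u) + mu(u-1) + (r-1)(u^2-1) ,
\end{eqnarray*}
which holds identically.

We prove part (c) by induction on $m$. Clearly, $q_0 \preceq q_1 \preceq
q_2$. Suppose that $q_{m-1} \preceq q_m$ for some $m \ge 2$. Then
$(y+1-m) q_{m-1}/q_m$ is a Pick function by Lemma~\ref{lem:pick}~(c), and
hence so is $q_{m+1}/q_m$ by part (b). Part (a) and
Lemma~\ref{lem:pick}~(a) now give $q_{m+1} \in \pP$ and $q_m \preceq
q_{m+1}$.

For part (d), Equation~(\ref{eq:Bq}) and Pascal's rule show that
\[ B_\ell(y) \, (2q_m - q_{m-1}) \ = \ \frac{1}{2^{m-2}} \sum_{j \ge 0}
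   \binom{m-1}{2j-r} B_j(y) \ = \ B_{\lfloor (r+1)/2 \rfloor}(y) \,
   q_{m-1,r+1}(y) , \]
and it remains to divide by $B_\ell(y)$.

Finally, we prove part (e) by a change of variables in a formal residue.
Let
\[ t \ = \ \frac{4w}{(1+w)^2}, \qquad
   s \ = \ \frac{1+w}{1-w} \ = \ (1-t)^{-1/2} . \]
Then $dw/w = s \, dt/t$ and $1/(1-w) = (1+s)/2$, so that
\begin{eqnarray*}
[w^k] \, \frac{(1+w)^{2k+r}}{(1-w)^{m+r}} & = &
{\rm Res}_{w=0} \left( \frac{4}{t} \right)^k s^r
\left( \frac{1+s}{2} \right)^m \frac{dw}{w} \\
& = & \frac{4^k}{2^m} \, [t^k] \, s^{r+1} (1+s)^m .
\end{eqnarray*}
The series $1-s$ is divisible by $t$. Since $k < m$, the coefficient of
$t^k$ does not change if we add $(-s)^{r+1}(1-s)^m$. This removes the odd
powers of $s$:
\[ s^{r+1} (1+s)^m + (-s)^{r+1} (1-s)^m \ = \ 2 \sum_{j \ge 0}
   \binom{m}{2j+1-r} \frac{1}{(1-t)^{j+1}} . \]
Since $[t^k] \, (1-t)^{-j-1} = B_j(k)$, the result follows from
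Equation~(\ref{eq:Bq}).
\end{proof}

\medskip
\noindent
\emph{Proof of Theorem~\ref{thm:gamma}}.
Both sides equal $1$ when $n = r$, so we assume that $m = n-r$ is
positive. Writing the numerator of $\varphi(u)$ as $(1+xu^2) + (1+x)u$,
we get
\begin{equation} \label{eq:phin}
\varphi(u)^n \ = \ \sum_{i=0}^n \binom{n}{i} (1+x)^{n-i} u^{n-i} \,
\frac{(1+xu^2)^i}{(1-xu^2)^n} .
\end{equation}
By (\ref{eq:lagrange}), we have $S_{n,r}(x) = (r/n) \, [u^m] \,
\varphi(u)^n$. Only the terms of (\ref{eq:phin}) with $i = 2k+r$ and $0
\le k \le m/2$ contribute to this coefficient, and therefore
\[ S_{n,r}(x) \ = \ \frac{r}{n} \sum_{k=0}^{\lfloor m/2 \rfloor}
   \binom{n}{2k+r} x^k (1+x)^{m-2k} \, [w^k] \,
   \frac{(1+w)^{2k+r}}{(1-w)^{m+r}} . \]
As $\lfloor m/2 \rfloor < m$, Proposition~\ref{prop:q}~(e) applies to
every term of the sum and turns it into $\Gamma_m(g_{n,r})$.
\qed

\medskip
We now turn to the roots, beginning with those of $e_{n,r}(x)$.

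\begin{lemma} \label{lem:e}
For $1 \le r \le n$, the polynomial $e_{n,r}(x)$ belongs to $\pP$ and has
simple roots.
\end{lemma}

\begin{proof}
Write $r = 2\ell + \varepsilon$ with $\varepsilon \in \{0,1\}$ and let
$E(x) = \sum_{i \ge 0} \binom{n}{2i+\varepsilon} x^i$. For $0 < \psi <
\pi/2$, de Moivre's formula gives
\[ (\cos \psi)^n \, (\tan \psi)^\varepsilon \, E(-\tan^2 \psi) \ = \
   \begin{cases} \cos(n\psi), & \text{if $\varepsilon = 0$,} \\
   \sin(n\psi), & \text{if $\varepsilon = 1$.} \end{cases} \]
This produces $\lfloor (n-\varepsilon)/2 \rfloor = \deg E$ distinct
negative roots of $E(x)$. Since $\ell! \, e_{n,r}(x)$ is the $\ell$th
derivative of $E(x)$, the claim follows from Rolle's theorem.
\end{proof}

Lemma~\ref{lem:e}, Proposition~\ref{prop:q}~(c) and
Lemma~\ref{lem:laguerre}~(c) already show that $g_{n,r}(x)$, and hence
$S_{n,r}(x)$, has simple negative roots. To compare two of these
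polynomials more is needed, since both the operator and the polynomial on
which it acts change. The expansion in the next proof handles the two
changes at once.

\begin{proposition} \label{prop:transfer}
Suppose that $e \in \pP$ has simple roots and let $b > 0$ satisfy $b \ge
\deg e$. Then, for all $u, v \in \pP$ with $u \preceq v$,
\[ (b - \theta) \, u(\theta) \, e \ \prec \ v(\theta) \, e . \]
\end{proposition}

\begin{proof}
Let $\alpha_1,\dots,\alpha_d$ be the distinct roots of $u$. By
Lemma~\ref{lem:pick}~(a),
\[ \frac{v(y)}{u(y)} \ = \ \lambda y + \mu - \sum_{i=1}^d
   \frac{a_i}{y - \alpha_i} \]
with $\lambda, a_i \ge 0$. Subtract from this identity its value at
$y = b$ and multiply by $u(y)$. The result is
\begin{equation} \label{eq:expand}
v(y) \ = \ c_0 u(y) \, - \, \lambda (b-y) u(y) \, - \, \sum_{i=1}^d c_i
\, (b-y) u_i(y) ,
\end{equation}
where $u_i(y) = u(y)/(y-\alpha_i)$, $c_0 = v(b)/u(b) > 0$ and $c_i =
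a_i/(b-\alpha_i) \ge 0$. Set
\[ p_0 = u(\theta) e, \qquad f = (b-\theta) u(\theta) e, \qquad
   p_i = (b-\theta) u_i(\theta) e \quad (1 \le i \le d) . \]
By Lemma~\ref{lem:laguerre}, these polynomials and $v(\theta)e$ belong to
$\pP$ and have simple roots. Since $f = (b-\theta)p_0 = (\theta -
\alpha_i) p_i$, the same lemma gives $p_i \prec f \prec p_0$ for $1 \le i
\le d$. Thus, $-p_i/f$ is a Pick function for $1 \le i \le d$, and
$p_0/f$ is a Pick function with a negative residue at every root of $f$.
By (\ref{eq:expand}),
\[ \frac{v(\theta) e}{f} \ = \ c_0 \, \frac{p_0}{f} \, - \, \lambda \, -
   \, \sum_{i=1}^d c_i \, \frac{p_i}{f} \]
is also a Pick function with a negative residue at every root of $f$.
Hence, $f$ interlaces $v(\theta)e$ and shares no root with it.
\end{proof}

Theorem~\ref{thm:main} is the case $r=1$ of the first assertion of the
next result.

\begin{corollary} \label{cor:main}
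For $1 \le r \le n$, the polynomial $S_{n,r}(x)$ has $n-r$ simple
negative roots and $S_{n,r}(x) \prec S_{n+1,r}(x)$. Moreover,
$S_{n,r+1}(x) \prec S_{n,r}(x)$ for $1 \le r < n$.
\end{corollary}

\begin{proof}
Let $m = n-r$. By Theorem~\ref{thm:gamma} and Lemma~\ref{lem:gamma}, it
suffices to show that $g_{n,r} \prec g_{n+1,r}$ and, for $m \ge 1$, that
$g_{n,r+1} \prec g_{n,r}$.

A comparison of coefficients shows that
\[ \left( \frac{m+1}{2} - \theta \right) e_{n+1,r} \ = \
   \frac{n+1}{2} \, e_{n,r} . \]
In view of Lemma~\ref{lem:e} and Proposition~\ref{prop:q}~(c), we may
apply Proposition~\ref{prop:transfer} with $e = e_{n+1,r}$, $b =
(m+1)/2$, $u = q_{m,r}$ and $v = q_{m+1,r}$. This gives $g_{n,r} \prec
g_{n+1,r}$.

The second relation is trivial for $m=1$, since both polynomials are then
positive constants. Let $m \ge 2$ and set $\kappa = (r+1)/2$ and $h =
2q_{m,r} - q_{m-1,r}$. By parts (a), (c) and (d) of
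Proposition~\ref{prop:q}, we have $h \in \pP$ and no root of $h$ exceeds
$-\kappa$. Since $h/q_{m,r} = 2 - q_{m-1,r}/q_{m,r}$ is a Pick function,
we have $q_{m,r} \preceq h$. By Lemma~\ref{lem:pick}~(c),
\begin{equation} \label{eq:row}
(y + \kappa) \, q_{m,r} / h \ \text{ is a Pick function.}
\end{equation}

Suppose that $r$ is even. Then $h = q_{m-1,r+1}$ and (\ref{eq:row}) says
that $q_{m-1,r+1} \preceq (y+\kappa) q_{m,r}$. Comparing coefficients, we
find that
\[ \left( \frac{m}{2} - \theta \right) e_{n+1,r+1} = \frac{n+1}{2} \,
   e_{n,r+1}, \qquad (\theta + \kappa) \, e_{n+1,r+1} = \frac{n+1}{2} \,
   e_{n,r} . \]
Thus, $g_{n,r+1} \prec g_{n,r}$ follows from
Proposition~\ref{prop:transfer} with $e = e_{n+1,r+1}$ and $b = m/2$.

Suppose that $r$ is odd. Then $\kappa h = (y+\kappa) q_{m-1,r+1}$ and
(\ref{eq:row}) says that $q_{m-1,r+1} \preceq q_{m,r}$. In this case
$(m/2 - \theta) e_{n,r} = \kappa \, e_{n,r+1}$, and we conclude by
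Proposition~\ref{prop:transfer} with $e = e_{n,r}$ and $b = m/2$.
\end{proof}

The same tools apply to the descent polynomials $I_n(x)$ and $J_n(x)$ of
indecomposable separable permutations, although these are not symmetric
about $(n-1)/2$. In the terminology of Br\"and\'en and Solus \cite{BS21},
we show that $J_n(x)$ has an interlacing symmetric decomposition with
respect to $n-2$.

\begin{corollary} \label{cor:indec}
For every $n \ge 3$ there exist symmetric polynomials $a_n(x), b_n(x) \in
\pP$, of degrees $n-2$ and $n-3$ respectively, such that $b_n(x) \prec
a_n(x)$ and
\[ J_n(x) \ = \ a_n(x) + x b_n(x), \qquad
   I_n(x) \ = \ x \, (a_n(x) + b_n(x)) . \]
In particular, $I_n(x)$ and $J_n(x)$ have only real roots.
\end{corollary}

\begin{proof}
Equations (\ref{eq:IJ}) and (\ref{eq:fe}) give $J = z(1+U)/(1-xU^2)$ and
$I = z(1+xU)/(1-xU^2)$. Setting $m = n-1$, we see that the two displayed
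formulas hold for
\[ a_n(x) \ = \ [z^m] \, \frac{U}{1-xU^2}, \qquad
   b_n(x) \ = \ [z^m] \, \frac{U^2}{1-xU^2} . \]
By (\ref{eq:lagrange}),
\[ m \, a_n(x) = [u^{m-1}] \, \frac{(1+xu^2) \varphi(u)^m}{(1-xu^2)^2} ,
   \qquad
   m \, b_n(x) = [u^{m-2}] \, \frac{2\varphi(u)^m}{(1-xu^2)^2} . \]
Expanding $\varphi(u)^m$ as in (\ref{eq:phin}), we obtain
\begin{eqnarray*}
m \, a_n(x) & = & \sum_{k \ge 0} \binom{m}{2k+1} c_k \, x^k
(1+x)^{m-1-2k} , \\
m \, b_n(x) & = & \sum_{k \ge 0} 2 \binom{m}{2k+2} c_k \, x^k
(1+x)^{m-2-2k} ,
\end{eqnarray*}
where $c_k = [w^k] \, (1+w)^{2k+2}/(1-w)^{m+2}$. Only indices $k < m$
contribute, and for those $c_k = 4^k (k+1) q_{m,2}(k)$ by
Proposition~\ref{prop:q}~(e). Since $(2k+2) \binom{m}{2k+2} = (m-1-2k)
\binom{m}{2k+1}$, it follows that
\begin{eqnarray*}
m \, a_n(x) & = & \Gamma_{m-1} \left( (\theta+1) \, q_{m,2}(\theta) \,
e_{m,1} \right) , \\
m \, b_n(x) & = & \Gamma_{m-2} \left( (m-1-2\theta) \, q_{m,2}(\theta) \,
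e_{m,1} \right) .
\end{eqnarray*}
We apply Proposition~\ref{prop:transfer} with $e = e_{m,1}$, $b =
(m-1)/2$, $u = q_{m,2}$ and $v = (y+1) q_{m,2}$, and then
Lemma~\ref{lem:gamma}, to conclude that $b_n \prec a_n$. By
Lemma~\ref{lem:pick}, both $1 + xb_n/a_n$ and $-1 - b_n/a_n$ are Pick
functions, and therefore $a_n + xb_n$ and $a_n + b_n$ belong to $\pP$.
\end{proof}

For example, $a_4(x) = 1+5x+x^2$ and $b_4(x) = 2+2x$, so that $J_4(x) =
1+7x+3x^2$ and $I_4(x) = 3x+7x^2+x^3$.

\begin{remark} \rm
Write $S_n(x) = \sum_k \gamma_{n,k} \, x^k (1+x)^{n-1-2k}$. For $n \ge
2$, the case $r=1$ of Theorem~\ref{thm:gamma} is the formula
\begin{equation} \label{eq:explicit}
\gamma_{n,k} \ = \ \frac{2^{2k+2-n}}{n} \binom{n}{2k+1} \sum_{j \ge 0}
\binom{n-1}{2j} \binom{k+j}{j} ,
\end{equation}
from which the $\gamma$-positivity theorem of \cite{FLZ18} is evident.
Since $S_n(x)$ and $g_{n,1}(x)$ have only real roots, Newton's
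inequalities show that the coefficients of $S_n(x)$, as well as the
numbers $\gamma_{n,k}$ for $0 \le k \le (n-1)/2$, form strictly
log-concave sequences.
\end{remark}

\section{Closing remarks}
\label{sec:rem}

We end with three questions which the methods of this paper leave
unanswered.

\medskip
\textbf{a}. The decomposition of Section~\ref{sec:sep} shows that
$S_n(x)$ also counts the guillotine partitions of a rectangle into $n$
parts by the number of vertical cuts. For guillotine partitions of a
$d$-dimensional box \cite{ABPR06}, with $x_i$ marking the cuts orthogonal
to the $i$th axis, the generating function $U$ satisfies
\[ z \ = \ \sum_{i=1}^d \frac{U}{1 + x_i U} \, - \, (d-1) U . \]
Is $[z^n] \, U$ nonzero whenever $x_1,\dots,x_d$ lie in the open upper
half-plane? For $d=2$ this is equivalent to the real-rootedness of
$S_n(x)$. Our proof uses the $\gamma$-expansion in an essential way and
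does not apply to $d \ge 3$.

\textbf{b}. The numbers $\gamma_{n,k}$ are interpreted combinatorially in
\cite{FLZ18}. Can Equation~(\ref{eq:explicit}), or the recurrence of
Proposition~\ref{prop:q}~(b), be explained by means of such an
interpretation?

\textbf{c}. The interlacing polynomials of \cite{Ath21} are, up to
scalars, $h$-polynomials of relative simplicial complexes, and their
recurrences reflect the geometry of the cube. Is there a natural flag
triangulation of the $(n-2)$-dimensional sphere with $h$-polynomial
$S_n(x)$, for which the identity $S_n(x) = J_n(x) + I_n(x)$ corresponds
to a decomposition into a closed ball and its complement?

\end{document}
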